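\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathsf{i}}

\title{\sc Meeting Times of Random Walks in a Transient Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ independent nearest neighbour walks in a common i.i.d.\ environment on $\mathbb{Z}$, and the probability that no two of them meet by time $t$. Its decay was determined by Gallesco \cite{Gallesco} in the recurrent regime, and recently by Assiotis and Nyamundanda \cite{AN} for chains that move in one direction only. We treat the transient regime, for every value of the Kesten-Kozlov-Spitzer parameter $\kappa$. The quenched probability is $t^{-\gamma n(n-1)/2+o(1)}$ with $\gamma=\max(1/2,\min(1,1/\kappa))$, and the walks conditioned not to meet converge to an explicit Doob transform. For $\kappa>2$ we also find the constant. Moreover, we compute the annealed exponent. It equals the quenched one if and only if $\kappa\ge n-1$, and has further transitions at $\kappa=n-3,n-5,\dots$. The proofs start from an integral formula, valid for general birth and death chains, whose integrand is positive.
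\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Non-colliding walks in inhomogeneous space}

The probability that $n$ independent simple random walks or Brownian motions avoid each other up to time $t$ is of order $t^{-n(n-1)/4}$, see \cite{Fisher}, \cite{Grabiner}. The same holds for the probability of staying ordered, for general random walks with enough moments \cite{DW1} and for Markov chains in the domain of attraction of Brownian motion \cite{DZ}.

Much less is known when the rates vary irregularly from site to site. Assiotis and Nyamundanda \cite{AN} obtained sharp asymptotics for an integrable family of chains that jump only to the right, and point out that general site-dependent weights remain poorly understood. The basic example with jumps in both directions is the random walk in a random environment. For this model Gallesco \cite{Gallesco} solved the problem in Sinai's recurrent regime, on a half-line. In the transient regime it is known that sub-ballistic walkers meet infinitely often \cite{DGP}, but to our knowledge the tail of the meeting time had not been found for any range of parameters. We determine it here.

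The model is the following. The pairs $(\lambda(x),\mu(x))$, $x\in\mathbb{Z}$, are i.i.d.\ with values in $[1/M,M]^2$. We write $\bP,\bE$ for their law and expectation. Given this environment, a walker is a continuous time chain with generator
\[
\D F(x)=\lambda(x)\big(F(x+1)-F(x)\big)+\mu(x)\big(F(x-1)-F(x)\big).
\]
Let $\rho_x=\mu(x)/\lambda(x)$. We assume $\bE\log\rho_0<0$, so that the walker tends to $+\infty$, and put
\[
\kappa=\sup\{s\ge0:\bE\rho_0^s\le1\}\in(0,\infty].
\]
The walk is ballistic for $\kappa>1$ and has diffusive fluctuations for $\kappa>2$, see \cite{KKS}.

Fix $n\ge2$ and let $W^n=\{x\in\mathbb{Z}^n:x_1<\dots<x_n\}$. For $x\in W^n$ we denote by $\PP_x$ the quenched law of $n$ independent walkers $X=(X^1,\dots,X^n)$ started from $x$. The first time that two of them occupy the same site is $\TT$. For a single walker, $T_b$ is the hitting time of $b$. Throughout,
\[
d=\binom n2,\qquad m=\lfloor n/2\rfloor,\qquad \epsilon=n-2m,\qquad
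\gamma=\begin{cases}1,&\kappa\le1,\\ 1/\kappa,&1\le\kappa\le2,\\ 1/2,&\kappa\ge2.\end{cases}
\]

\subsection{Quenched asymptotics and the conditioned process}

The dependence on the starting point is through a Vandermonde determinant of hitting times. Take $b\ge x_n$, let $S_i$ be the hitting time of $b$ by $X^i$, and define
\begin{equation}\label{hdef}
h(x)=\EE_x\prod_{i<j}(S_i-S_j).
\end{equation}
We will see that $h$ is finite, strictly positive and independent of $b$.

\begin{thm}\label{Quenched}
For almost every environment and all $x,x'\in W^n$, the following hold as $t\to\infty$.
\begin{enumerate}
\item $\PP_x(\TT>t)=t^{-\gamma d+o(1)}$.
\item $\PP_x(\TT>t)/\PP_{x'}(\TT>t)\to h(x)/h(x')$. Moreover, for fixed $s$, the law of $(X(r);r\le s)$ given $\TT>t$ converges in total variation to the law with density $\mathbf{1}(\TT>s)h(X(s))/h(x)$ with respect to $\PP_x$.
\item If $\kappa>2$ then, with $v^{-1}=\bE[\EE_0T_1]$ and $\sigma^2=\bE[\mathrm{Var}_0T_1]$,
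\[
\PP_x(\TT>t)\sim c_n\,h(x)\,(\sigma^2vt)^{-d/2},\qquad c_n=\pi^{-n/2}\prod_{j=1}^n\frac{\Gamma(j/2)}{(j-1)!}.
\]
\end{enumerate}
\end{thm}

\subsection{Annealed exponents}

Averaging over the environment can change the exponent, even when each walker is diffusive. Let
\begin{equation}\label{betadef}
\beta=d-\sum_{i=1}^m(n+1-2i-\kappa)_+ .
\end{equation}
For $\kappa<\infty$ this equals $\min_{0\le j\le m}\big[\kappa j+\binom j2+\binom{n-j}2\big]$.

\begin{thm}\label{Annealed}
For every $x\in W^n$ we have $\bE\,\PP_x(\TT>t)=t^{-\gamma\beta+o(1)}$ as $t\to\infty$.
\end{thm}

Informally, with probability about $t^{-\gamma\kappa j}$ there are $j$ traps, each with holding time $t^\gamma$, immediately to the left of the starting points. If the last $j$ walkers enter them, they are delayed for long enough to stop interacting with the other $n-j$. A transition at the same value $n-1$ occurs for ordered random walks with heavy tailed steps, see Denisov and Wachtel \cite{DW2}.

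\subsection{An exact formula for general rates}

The Karlin-McGregor formula \cite{KM2} expresses $\PP_x(\TT>t)$ as a sum of determinants. Lower bounds are difficult to extract from it because of cancellations, and for $\kappa<2$ there is no Gaussian limit to compare with. We therefore stop the walkers at a given site rather than at a given time. Let $\mathcal{A}_N$ be the event that no two walkers meet when each is removed on first reaching $N$, and put $q_N(x)=\PP_x(\mathcal{A}_N)$.

Consider the packed configuration $x^\circ=(-m,\dots,n-m-1)$. The passage time from $-1$ to $0$ is a mixture of exponential variables, and we denote by $\nu(d\theta)$ the law of the rate. Let $\Delta(z)=\prod_{i<j}(z_j-z_i)$ and
\[
w_N(\xi)=\big|\EE_0e^{\ii\xi T_N}\big|^2,\qquad
\mathfrak{c}^{-1}=\prod_{k=1}^{n-m-1}\lambda(0)\cdots\lambda(k-1)\prod_{k=1}^{m-1}\mu(-1)\cdots\mu(-k).
\]

\begin{thm}\label{Exact}
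Take any bounded positive rates for which $\EE_{y-1}T_y<\infty$ for all $y$. Then, for $N\ge n-m$,
\[
q_N(x^\circ)=\frac{(2/\pi)^m\,\mathfrak{c}}{(m!)^2}\int_{\mathbb{R}_+^m}\int_{\mathbb{R}_+^m}
\frac{\Delta(\xi_1^2,\dots,\xi_m^2)^2\,\Delta(\theta)^2}{\prod_{k,l=1}^m(\xi_k^2+\theta_l^2)}
\prod_{k=1}^m\xi_k^{2\epsilon}w_N(\xi_k)\,d\xi_k\prod_{l=1}^m\theta_l^{1-\epsilon}\nu(d\theta_l).
\]
\end{thm}

The weight $w_N$ records the fluctuations of the travel time and is responsible for $\gamma$. The measure $\nu$ records the traps behind the walkers and is responsible for $\beta$.

\subsection{Outlook and questions}

Theorem \ref{Annealed}, and part 1 of Theorem \ref{Quenched} when $\kappa\le2$, identify exponents only. We have not determined the subpolynomial corrections. For $\kappa<2$ the quenched law of $T_N$ is governed by a Poisson process of traps, see \cite{PS}. This suggests that $t^{\gamma d}\PP_x(\TT>t)/h(x)$ has a non-degenerate limit in distribution, but we do not prove it.

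\subsection{Contents of the paper}

Section \ref{SecGeneral} concerns deterministic rates and proves Theorem \ref{Exact}. In Section \ref{SecReg} we show that the transition kernel in a random environment is smooth in time on the scale $t^\gamma$. Section \ref{SecLower} derives both lower bounds from the exact formula. Theorems \ref{Quenched} and \ref{Annealed} are completed in Sections \ref{SecQuenched} and \ref{SecAnnealed}. The Appendix contains three routine estimates on the environment.

\section{Birth and death chains and their hitting times}\label{SecGeneral}

\subsection{General facts}

In this section the state space is either $\mathbb{Z}$, or $\{-L,-L+1,\dots\}$ with $L\ge m$ and $\mu(-L)=0$. All other rates lie in $(0,M]$, and $\EE_{y-1}T_y<\infty$ for all $y$. Define the potential, conductances and reversible measure by
\[
V(-1)=0,\quad V(x)-V(x-1)=\log\rho_x,\qquad c(x)=e^{-V(x)},\qquad \varpi(x)=c(x)/\lambda(x).
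\]
The restriction of $-\D$ to an interval, with killing outside it, is self-adjoint in $\ell^2(\varpi)$ and has spectrum in $[0,4M]$. The first two lemmas are classical, see \cite{KM1}, \cite{Keilson}.

\begin{lem}\label{Mixture}
There is a probability measure $\nu_y$ on $(0,4M]$ such that
\[
f_y(z):=\EE_{y-1}e^{-zT_y}=\int\frac{\theta}{\theta+z}\,\nu_y(d\theta).
\]
For $y<N$, the function $\EE_y[e^{-zT_{y-1}};T_{y-1}<T_N]$ has the same form with a measure of mass at most $1$.
\end{lem}

\begin{proof}
Each function is a jump rate times a diagonal entry of the resolvent of a killed chain. Apply the spectral theorem, and let $z\downarrow0$ to find the mass.
\end{proof}

\begin{lem}\label{Exponentials}
Let $x\le b<N$, and let $\vartheta_1\le\vartheta_2\le\cdots$ be the eigenvalues of $-\D$ restricted to $\{b+1,\dots,N-1\}$. Under $\PP_x$, the time $T_N$ is distributed as a sum of independent exponential variables with rates $\vartheta_1,\vartheta_2,\dots$ and of an independent non-negative variable.
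\end{lem}

\begin{proof}
Cut the path at its last jump from $b$ to $b+1$ before $T_N$. The two pieces are independent. The duration of the second has Laplace transform proportional to $\EE_{b+1}[e^{-zT_N};T_N<T_b]$. This is a multiple of a corner entry of the inverse of the tridiagonal matrix $z-\D$, and by Cramer's rule it equals $\mathrm{const}/\prod_j(z+\vartheta_j)$.
\end{proof}

We write $f=f_0$ and $\nu=\nu_0$. For $\Re z\ge0$, each $f_y(z)$ has positive real part. We may thus define $\psi_z$ by $\psi_z(0)=1$ and $\psi_z(y-1)=f_y(z)\psi_z(y)$. By the Markov property,
\[
\EE_xe^{-zT_y}=\psi_z(x)/\psi_z(y)\quad(x\le y),\qquad \D\psi_z=z\psi_z .
\]

\begin{lem}\label{Rows}
For any functions $F_1,\dots,F_n$, the determinant $\det(F_j(x_i^\circ))$ equals $\pm\mathfrak{c}$ times the determinant with rows
\[
\big(\D^kF_j(0)\big)_j,\ \ 0\le k<n-m,\qquad \big(\D^kF_j(-1)\big)_j,\ \ 0\le k<m.
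\]
The sign depends only on $n$.
\end{lem}

\begin{proof}
In the list $F(0),F(-1),\D F(0),\D F(-1),\dots$ each term involves exactly one new site. For $\D^kF(0)$ it is $k$, with coefficient $\lambda(0)\cdots\lambda(k-1)$. For $\D^kF(-1)$ it is $-1-k$, with coefficient $\mu(-1)\cdots\mu(-k)$.
\end{proof}

\subsection{The harmonic function}

We use the path switching argument of Karlin and McGregor \cite{KM2}, applied to hitting times.

\begin{lem}\label{Swap}
Let $N>x_n$ and let $T^i$ be the hitting time of $N$ by $X^i$. If $\Phi$ is antisymmetric and $\Phi(T^1,\dots,T^n)$ is integrable, then $\EE_x\Phi=\EE_x[\Phi;\mathcal{A}_N]$. On $\mathcal{A}_N$ we have $T^1>\dots>T^n$.
\end{lem}

\begin{proof}
Outside $\mathcal{A}_N$ there is a first meeting, which almost surely involves exactly two walkers. Exchanging their futures preserves the law and changes the sign of $\Phi$. On $\mathcal{A}_N$ the walkers keep their order.
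\end{proof}

\begin{prop}\label{Harmonic}
Suppose that the passage times to the right have all moments. Then (\ref{hdef}) does not depend on $b$, is strictly positive on $W^n$, vanishes when two coordinates coincide, and satisfies $\sum_i\D_{x_i}h=0$.
\end{prop}

\begin{proof}
By independence, $h(x)=\det(\EE_{x_i}T_b^{\,n-j})_{i,j=1}^n$. Increasing $b$ adds to $T_b$ an independent time whose law does not depend on $x_i$. This acts on the columns by a unitriangular matrix. Positivity follows from Lemma \ref{Swap} with $N=b>x_n$. Finally, $\D_y\EE_yT_b^k=-k\EE_yT_b^{k-1}$ for $y<b$. So applying $\D$ to any one column gives zero or a multiple of another column.
\end{proof}

\subsection{Proof of the exact formula}

For $z=(z_1,\dots,z_n)$ let
\[
\mathfrak{Q}_x(z)=\det\big(\psi_{z_j}(x_i)\big)_{i,j=1}^n\big/\Delta(z).
\]
On a half-line these are, up to normalization, the multivariate Karlin-McGregor polynomials. In that setting the harmonicity of their values at the origin is proved in \cite[Section 7]{Assiotis}. For $\xi\in\mathbb{R}_+^m$ put $z(\xi)=(-\ii\xi_1,\ii\xi_1,\dots,-\ii\xi_m,\ii\xi_m)$, followed by a last coordinate $0$ if $n$ is odd. We abbreviate $\xi^2=(\xi_1^2,\dots,\xi_m^2)$.

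\begin{prop}\label{General}
For $x\in W^n$ and $N>\max(x_n,0)$,
\[
q_N(x)=\frac{(2/\pi)^m}{m!}\int_{\mathbb{R}_+^m}\mathfrak{Q}_x(z(\xi))\,\Delta(\xi^2)^2\prod_{k=1}^m\xi_k^{2\epsilon}w_N(\xi_k)\,d\xi_k .
\]
\end{prop}

\begin{proof}
Lemma \ref{Swap} gives $q_N(x)=\EE_x\prod_{i<j}\mathrm{sgn}(T^i-T^j)$. For distinct reals $t_i$ we have de Bruijn's Pfaffian identity \cite{deBruijn},
\[
\prod_{i<j}\mathrm{sgn}(t_i-t_j)=\frac1{2^mm!}\sum_{\tau\in\mathfrak{S}_n}\mathrm{sgn}(\tau)\prod_{k=1}^m\mathrm{sgn}\big(t_{\tau(2k-1)}-t_{\tau(2k)}\big).
\]
By independence, the expectation of each product factorizes. With $\phi_i(\xi)=\EE_xe^{\ii\xi T^i}$, Fourier inversion gives
\[
\EE_x\,\mathrm{sgn}(T^i-T^j)=\frac1{\pi\ii}\int_0^\infty\big(\phi_i(\xi)\phi_j(-\xi)-\phi_i(-\xi)\phi_j(\xi)\big)\frac{d\xi}{\xi}.
\]
The integral converges absolutely, since the means are finite and $|\phi_i(\xi)|\le4M/\xi$. Summing over $\tau$ we obtain, with $z=z(\xi)$,
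\[
q_N(x)=\frac1{(\pi\ii)^mm!}\int_{\mathbb{R}_+^m}\det\left(\frac{\psi_{z_j}(x_i)}{\psi_{z_j}(N)}\right)\prod_k\frac{d\xi_k}{\xi_k}.
\]
It remains to note that $\prod_j\psi_{z_j}(N)^{-1}=\prod_kw_N(\xi_k)$ and $\Delta(z(\xi))=\Delta(\xi^2)^2\prod_k2\ii\,\xi_k^{1+2\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Exact}]
Apply Lemma \ref{Rows} with $F_j=\psi_{z_j}$. The rows become $z^k$ for $k<n-m$ and $z^kf(z)$ for $k<m$. Modulo the polynomial rows, $z^kf(z)$ equals $\int(-\theta)^k\theta(\theta+z)^{-1}\nu(d\theta)$. The Cauchy-Vandermonde determinant with rows
\[
1,\ z,\ \dots,\ z^{n-m-1},\ (\theta_1+z)^{-1},\ \dots,\ (\theta_m+z)^{-1}
\]
equals $\pm\Delta(z)\Delta(\theta)/\prod_{l,j}(\theta_l+z_j)$. By multilinearity and symmetrization in $\theta$,
\[
\mathfrak{Q}_{x^\circ}(z)=\pm\frac{\mathfrak{c}}{m!}\int\frac{\Delta(\theta)^2}{\prod_{l,j}(\theta_l+z_j)}\prod_{l=1}^m\theta_l\,\nu(d\theta_l).
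\]
Insert this in Proposition \ref{General}. The sign is $+$ because $q_N(x^\circ)>0$.
\end{proof}

\section{Time regularity in a random environment}\label{SecReg}

\subsection{Estimates on the environment}

We return to i.i.d.\ rates. Note that $\bE\rho_0^s<1$ for $0<s<\kappa$, and that $\bE\rho_0^\kappa=1$ if $\kappa<\infty$. A quantity is called \emph{negligible} if it decays faster than every power of the large parameter, $t$ or $N$. Put
\[
\mm_k(y)=(\EE_{y-1}T_y^k)^{1/k}.
\]
The next three lemmas are of a standard type and are proved in the Appendix.

\begin{lem}\label{Moments}
For all integers $k\ge1$ and all $0<s<\kappa$ we have $\bE\,\mm_k(0)^s<\infty$.
\end{lem}

\begin{lem}\label{Slopes}
Let $\kappa<\infty$ and $H\to\infty$. On an interval of suitable deterministic length $O(H)$, the increments of $V$ stay within $H^{2/3}$ of a linear fall of height $H$ with probability $1-o(1)$. For a linear rise of height $H$, the same holds with probability $e^{-\kappa H+o(H)}$.
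\end{lem}

\begin{lem}\label{Traps}
Let $\kappa<\infty$ and fix $b,K$ and $\delta>0$. Outside an event of negligible probability, the eigenvalues in Lemma \ref{Exponentials} satisfy $\vartheta_K\le N^{-1/\kappa+\delta}$.
\end{lem}

We record two further facts. The walkers can go from $x$ to $x'$ in unit time without meeting, with probability at least some deterministic $c(x,x')>0$. Hence
\begin{equation}\label{Compare}
\PP_x(\TT>t)\ge c(x,x')\,\PP_{x'}(\TT>t).
\end{equation}
Next, let $L=\lceil\log^2t\rceil$. For a fixed site $x$, the gambler's ruin formula gives $\PP_x(T_{-L}<\infty)\le\sum_{y\ge x}\rho_{-L+1}\cdots\rho_y$. Taking a moment of order $s<\min(\kappa,1)$ shows that
\begin{equation}\label{Truncation}
\bE\,\PP_x(T_{-L}<\infty)\ \text{ is negligible.}
\end{equation}
The \emph{truncated chain} is obtained by setting $\mu(-L)=0$. Its transition kernel is $\tilde p_s$, and that of the original chain is $p_s$.

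\subsection{Derivatives of the transition kernel}

We write $\|\cdot\|$ for the norm of $\ell^1(\mathbb{Z})$.

\begin{prop}\label{Smooth}
Fix $K$ and a small $\delta>0$, and let $u=t^{-\gamma+\delta}$. Outside an event of negligible probability,
\[
\|\partial_s^k\tilde p_s(x,\cdot)\|\le u^k\qquad\text{for }0\le k\le K,\ \ -L\le x\le0,\ \ t/2\le s\le2t.
\]
\end{prop}

\begin{proof}
The chain is a discrete time chain run by a Poisson clock of rate $2M$. Differentiating the Poisson weights shows that $\D e^{s\D}$ has norm at most $(2M/s)^{1/2}$ on $\ell^\infty$. Since $\D^ke^{s\D}=(\D e^{s\D/k})^k$, this settles the case $\kappa\ge2$.

Let $\kappa<2$. Put $a=t^{\gamma-\delta/2}$ and $N=\lceil a^{\kappa+\delta'}\rceil$, where $\delta'>0$ is much smaller than $\delta$. Fix a large $K'$. We first show that, outside an event of negligible probability,
\begin{equation}\label{Good}
\vartheta_{K'+1}\le\frac1a,\qquad \sum_{y=1}^N\min(\mm_1(y),a)+La\le\frac tL,
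\end{equation}
where $\vartheta$ refers to the interval $\{1,\dots,N-1\}$.

The first bound follows from Lemma \ref{Traps}. For the second we use $\mm_1(y)\le M\sum_{x<y}\rho_{x+1}\cdots\rho_{y-1}$. Except with probability $CNe^{-cL}$, the terms with $y-x>L$ contribute at most $1$ for every $y\le N$. Let $Y_y$ be the minimum of $a$ and the contribution of the other terms. The $Y_y$ in one residue class modulo $L$ are independent, and $\bE e^{Y_y/a}\le e^{2\bE Y_y/a}$. By Markov's inequality in each class,
\[
\sum_{y\le N}Y_y\le2N\bE Y_1+aL^2
\]
except with probability $Le^{-L}$. Moreover, $\bE Y_1\le Ca^{1-s}$ whenever $s<\kappa$ and $s\le1$. Take $s=1$ if $\kappa>1$, and $s$ close to $\kappa$ otherwise. The total is then $O(t^{1-c})$ for some $c>0$, which proves (\ref{Good}).

Assume (\ref{Good}) and split the kernel according to whether $N$ has been reached:
\[
\tilde p_s(x,\cdot)=p^\dagger_s(x,\cdot)+\int_0^sg_x(s')\,\tilde p_{s-s'}(N,\cdot)\,ds'.
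\]
Here $p^\dagger$ is the kernel of the truncated chain killed at $N$, and $g_x$ is the density of $T_N$. The derivative of an exponential density of rate $\vartheta$ is a measure of total variation $2\vartheta$. So, by Lemma \ref{Exponentials}, the derivative of order $K'$ of the integral has norm at most $(2/a)^{K'}$.

For the killed part we use the resolvent $G_z$, through
\[
\partial_s^{K'}p_s^\dagger(x,y)=\frac1{2\pi\ii}\int z^{K'}e^{zs}G_z(x,y)\,dz .
\]
Let $r=L/t$, so that $r\le1/(2a)$. The contour is symmetric about the real axis. Its upper half is the polygonal line through
\[
1/t,\qquad 1/t+\ii/a,\qquad -r+\ii/a,\qquad -r+8M\ii,\qquad -\infty+8M\ii .
\]
It stays at distance at least $1/t$ from the spectrum, so $|G_z(y,y)|\le t$. On the contour we also have, for $0<\theta\le4M$,
\[
\left|\frac\theta{\theta+z}\right|\le1+2r\min(1/\theta,a).
\]
Indeed, the left side is at most $1$ on the first and last segments, and on the other two $|\theta+z|\ge\max(\theta,1/a)-r$.

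Now $G_z(x,y)/G_z(y,y)$ is the product of the one-step transforms of Lemma \ref{Mixture} along the path from $x$ to $y$. A step into a site $y'\ge1$ contributes a factor of modulus at most $1+2r\min(\mm_1(y'),a)$, since truncation only shortens passage times. There are at most $L$ other steps, each contributing at most $1+2ra$. By (\ref{Good}), $|G_z(x,y)|\le e^2t$ on the whole contour.

The part of the contour with $\Re z\le-r$ gives a negligible contribution. On the rest, $|z|\le2/a$ and $|e^{zs}|\le e^2$. Summing over the $N+L\le t$ values of $y$, we conclude that
\[
\|\partial_s^{K'}\tilde p_s(x,\cdot)\|\le Ct^2a^{-K'},\qquad t/2\le s\le2t.
\]
We also have $\|\tilde p_s(x,\cdot)\|=1$. The Landau-Kolmogorov inequality on intervals of length $at^{-2/K'}$ therefore bounds the derivative of order $k\le K'$ by $C(t^{2/K'}/a)^k$. Choosing $K'>\max(K,4/\delta)$ finishes the proof.
\end{proof}

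\section{Lower bounds}\label{SecLower}

Let $\alpha=1/\min(\kappa,2)$, so that $\gamma=\alpha\min(\kappa,1)$.

\begin{prop}\label{LowerN}
Almost surely $q_N(x^\circ)\ge N^{-\alpha d-o(1)}$. Moreover, $\bE\,q_N(x^\circ)\ge N^{-\alpha\beta-o(1)}$.
\end{prop}

\begin{proof}
For a walker started at $0$, let $\sigma_N^2$ be the variance of the time spent in $[0,\infty)$ before $T_N$. Let $\Gamma<\infty$ be the expected total number of its jumps from $0$ to $-1$. Both depend only on the rates at non-negative sites. For $s<\min(\kappa,2)$, Lemma \ref{Moments} and the ergodic theorem give
\[
\sigma_N^2\le\sum_{y=1}^N\mm_2(y)^2\le\Big(\sum_{y=1}^N\mm_2(y)^s\Big)^{2/s}=O(N^{2/s}).
\]
Thus $\sigma_N\le N^{\alpha+o(1)}$ almost surely.

The expected time spent on the negative half-line is at most $\Gamma\mm_1(0)$. Hence $T_N$ lies within $L^1$ distance $D_N=\sigma_N+\Gamma\mm_1(0)$ of a constant, and $w_N(\xi)\ge1/4$ for $\xi\le1/(2D_N)$. Restrict the integral in Theorem \ref{Exact} to $\xi\in[0,\bar u]^m$. Since $4\binom m2+(2\epsilon+1)m=d$, we get for every $\bar u\le1/(2D_N)$
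\begin{equation}\label{Jbound}
q_N(x^\circ)\ge c\,\bar u^{\,d}J(\bar u),\qquad
J(u)=\int\Delta(\theta)^2\prod_{l=1}^m\frac{\theta_l^{1-\epsilon}\,\nu(d\theta_l)}{(\theta_l^2+u^2)^m},
\end{equation}
with a deterministic $c>0$. The function $J$ is decreasing, and $J(1)>0$ because $q_N(x^\circ)>0$. This proves the first assertion, and also the second when $\beta=d$.

It remains to show, for $\kappa<\infty$ and $1\le j\le m$, that with $u=N^{-\alpha}$,
\begin{equation}\label{Target}
\bE\,q_N(x^\circ)\ge u^{\,d-j(n-j)+\kappa j+o(1)}.
\end{equation}
Fix a small $\delta>0$. Put $H_l=3l\delta$ for $0\le l\le m-j$, and $H_l=1+3l\delta$ for $m-j<l\le m$. Read $V/\log(1/u)$ leftwards from $-1$. We ask that, over $O(\log N)$ sites, it follows within $o(1)$ a piecewise linear path through the levels
\[
0,\quad\delta,\quad\delta-H_1,\quad2\delta,\quad2\delta-H_2,\quad\dots,\quad m\delta,\quad m\delta-H_m,\quad(m+1)\delta .
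\]
We also ask that $\sum_{x\le x_*}e^{V(x_*)-V(x)}\le\log N$, where $x_*$ is the last site used. By Lemma \ref{Slopes} this event has probability $u^{\kappa j+O(\delta)}$. It depends only on negative sites, and on it $\mm_1(0)=\sum_{x<0}\varpi(x)\le u^{-1-O(\delta)}$.

We claim that, on this event,
\begin{equation}\label{Chunks}
\nu\big((u^{H_l+\delta},u^{H_l-\delta}]\big)\ge u^{l\delta+o(1)},\qquad1\le l\le m.
\end{equation}
Let $\mathsf{k}(s)=1-f(s)=\int s(\theta+s)^{-1}\nu(d\theta)$. This is the probability that a walker from $-1$, killed at rate $s$, dies before reaching $0$. In the associated electrical network, each site $x$ is joined to a cemetery by the conductance $s\varpi(x)$. Using a single path for one bound and a single cut for the other, we get for $y\le-2$
\[
\frac1{\mathsf{k}(s)}\le\sum_{x=y}^{-1}e^{V(x)}+\frac{Me^{V(y)}}s,\qquad
\mathsf{k}(s)\le e^{-V(y)}+Ms\sum_{x=y+1}^{-1}e^{-V(x)}.
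\]
Put $s=u^{H_l}$, $s_-=su^\delta$ and $s_+=su^{-\delta}$. Take $y$ to be, in turn, the bottom of valley $l$, peak $l+1$ and peak $l$. This gives
\[
\mathsf{k}(s)\ge u^{l\delta+o(1)},\qquad\mathsf{k}(s_-)\le u^{(l+1)\delta-o(1)},\qquad\mathsf{k}(s_+)\le u^{l\delta-o(1)}.
\]
Splitting the integral for $\mathsf{k}(s)$ at $s_-$ and $s_+$ yields
\[
\mathsf{k}(s)\le2\mathsf{k}(s_-)+\nu((s_-,s_+])+2u^\delta\mathsf{k}(s_+),
\]
and (\ref{Chunks}) follows.

The $m$ intervals in (\ref{Chunks}) are separated from each other by factors of at least $u^{-\delta}$. Restrict the integral for $J(u)$ so that $\theta_l$ lies in the $l$-th interval. Then $j$ of the variables are $u^{1+O(\delta)}$ and the others are $u^{O(\delta)}$. Therefore
\[
J(u)\ge u^{\,j(j-1)+j(1-\epsilon)-2mj+O(\delta)}=u^{-j(n-j)+O(\delta)}.
\]
Independently, and with probability tending to $1$, we have $\sigma_N\le u^{-1-\delta}$ and $\Gamma\le u^{-\delta}$. We can then use (\ref{Jbound}) with $\bar u=u^{1+O(\delta)}\le u$. Since $\delta$ is arbitrary, (\ref{Target}) is proved.
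\end{proof}

To pass between sites and times we use the following inequalities, valid for $N>x_n$ directly from the definitions:
\begin{equation}\label{Sandwich}
q_N(x)-n\PP_{x_n}(T_N\le t)\le\PP_x(\TT>t)\le q_N(x)+n\PP_{x_1}(T_N>t).
\end{equation}

\begin{cor}\label{LowerT}
For every $x\in W^n$, almost surely $\PP_x(\TT>t)\ge t^{-\gamma d-o(1)}$. Moreover, $\bE\,\PP_x(\TT>t)\ge t^{-\gamma\beta-o(1)}$.
\end{cor}

\begin{proof}
By (\ref{Compare}) and monotonicity we may take $x=x^\circ$ and $t$ an integer. Let $N=\lceil t^{\min(\kappa,1)+\delta}\rceil$. Then $\bE\,\PP_{x_n}(T_N\le t)$ is negligible. For $\kappa\ge1$ this holds because the rates are bounded. For $\kappa<1$, Lemma \ref{Exponentials} gives $\PP_{x_n}(T_N\le t)\le(t\vartheta_K)^K$ for any $K$, and we apply Lemma \ref{Traps}. By Markov's inequality and Borel-Cantelli, the quenched probability is almost surely negligible too. Now combine (\ref{Sandwich}) with Proposition \ref{LowerN} and let $\delta\downarrow0$.
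\end{proof}

\section{Quenched asymptotics}\label{SecQuenched}

For $v_1,\dots,v_n\in\ell^1(\mathbb{Z})$ define
\[
\Lambda(v_1,\dots,v_n)=\sum_{y\in W^n}\det\big(v_i(y_j)\big)_{i,j=1}^n .
\]
This form is multilinear and alternating, and $|\Lambda|\le\prod_i\|v_i\|$. The Karlin-McGregor formula \cite{KM2} states that
\begin{equation}\label{KM}
\PP_x(\TT>t)=\Lambda\big(p_t(x_1,\cdot),\dots,p_t(x_n,\cdot)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Quenched}, parts 1 and 2]
By translation invariance we may assume $x_n,x_n'\le0$ and take $b=0$ in (\ref{hdef}). By Borel-Cantelli, almost surely the conclusion of Proposition \ref{Smooth} with $K=d+1$ holds for all large integers, and $\PP_0(T_{-L}<\infty)$ is negligible. We use this with $\lfloor t\rfloor$.

The time $S_i$ has all moments by Lemma \ref{Moments}. Hence, up to a negligible error in $\ell^1$, the vector $p_t(x_i,\cdot)$ equals $\EE_x[\tilde p_{t-S_i}(0,\cdot);S_i\le t/2]$. Put $v_k=\partial_s^k\tilde p_s(0,\cdot)|_{s=t}/k!$, so that $\|v_k\|\le u^k$. Taylor's formula gives
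\[
p_t(x_i,\cdot)=\sum_{k=0}^d\EE_x\big[(-S_i)^k\big]\,v_k+O(u^{d+1}).
\]
Substitute this in (\ref{KM}). Only terms with $n$ distinct indices $k$ survive. These indices sum to at least $d+1$ unless they are $0,\dots,n-1$. Since $\det(\EE_x(-S_i)^{j-1})=h(x)$, we obtain
\[
\PP_x(\TT>t)=h(x)\,\Lambda(v_0,\dots,v_{n-1})+O(u^{d+1}),
\]
and likewise for $x'$, with the same $v_k$. The right side is $O(u^d)$. As $\delta$ is arbitrary, this and Corollary \ref{LowerT} prove part 1. For small $\delta$, part 1 shows that $u^{d+1}=o(\PP_x(\TT>t))$, which gives the ratio limit.

The conditioned law on $[0,s]$ has density
\[
Z_t=\mathbf{1}(\TT>s)\,\PP_{X(s)}(\TT>t-s)\big/\PP_x(\TT>t).
\]
By monotonicity in $t$ and the ratio limit, $\liminf Z_t\ge Z:=\mathbf{1}(\TT>s)h(X(s))/h(x)$. Lemma \ref{Moments} and Borel-Cantelli show that $h$ grows at most polynomially. The rates are bounded, so Proposition \ref{Harmonic} and Dynkin's formula give $\EE_xZ=1$. Therefore $\EE_x|Z-Z_t|=2\EE_x(Z-Z_t)_+\to0$.
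\end{proof}

\begin{proof}[Proof of Theorem \ref{Quenched}, part 3]
Again let $x_n\le0$. Then $\mathfrak{Q}_x(z)=\EE_x\det(e^{-z_jS_i})/\Delta(z)$. By the Harish-Chandra-Itzykson-Zuber formula,
\[
\frac{\det(e^{-z_jS_i})}{\Delta(z)}=\frac{\Delta(-S)}{\prod_{k<n}k!}\int_{U(n)}e^{-\mathrm{Tr}(\mathrm{diag}(z)\,U\,\mathrm{diag}(S)\,U^*)}\,dU .
\]
So $\mathfrak{Q}_x$ is bounded on imaginary arguments, and tends to $h(x)/\prod_{k<n}k!$ at the origin.

The time $T_N$ is a sum of independent one-step passage times, and $\bE\,\mm_k(0)^2<\infty$ for all $k$ because $\kappa>2$. By the ergodic theorem its mean and variance are asymptotic to $N/v$ and $\sigma^2N$. Also,
\[
\sum_{y\le N}\mm_3(y)^3\le\max_{y\le N}\mm_3(y)\sum_{y\le N}\mm_3(y)^2=o(N^{3/2}).
\]
Lyapunov's central limit theorem thus gives $w_N(\xi/(\sigma\sqrt N))\to e^{-\xi^2}$. By Lemma \ref{Mixture}, $w_N(\xi)\le(1+\xi^2/(16M^2))^{-N}$. We may therefore use dominated convergence in Proposition \ref{General}:
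\[
(\sigma^2N)^{d/2}q_N(x)\longrightarrow\frac{h(x)\,(2/\pi)^m}{m!\prod_{k<n}k!}\int_{\mathbb{R}_+^m}\Delta(\xi^2)^2\prod_k\xi_k^{2\epsilon}e^{-\xi_k^2}d\xi_k=c_nh(x).
\]
Here the Laguerre integral equals $2^{-m}m!\prod_{j<m}j!\,\Gamma(j+\epsilon+\frac12)$.

Finally, the Marcinkiewicz-Zygmund and Minkowski inequalities bound the $L^k$ norm of the centred $T_N$ by $C_k(\sum_y\mm_k(y)^2)^{1/2}=O(\sqrt N)$, for every $k\ge2$. Hence the error terms in (\ref{Sandwich}) are negligible if we take $N=\lfloor(1+\delta)vt\rfloor$ on the left and $N=\lfloor(1-\delta)vt\rfloor$ on the right. Let $\delta\downarrow0$.
\end{proof}

\section{The annealed upper bound}\label{SecAnnealed}

The Taylor expansion above is too wasteful after averaging, since the moments of $S_i$ have heavy tails under $\bP$. We instead separate the slow modes of the negative half-line from the fast ones. In this section $\D$ is the generator of the truncated chain, and $\chi_1<\dots<\chi_L$ are the eigenvalues of $-\D$ restricted to $\{-L,\dots,-1\}$. Put $e_i=n+1-2i$.

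\subsection{A bound in terms of small eigenvalues}

\begin{prop}\label{Modes}
Fix $A$ and a small $\delta>0$, and let $u=t^{-\gamma+\delta}$. With probability $1-O(t^{-A})$, the truncated chain satisfies
\[
\PP_{x^\circ}(\TT>t)\le Ct^{n^2\delta}\,u^d\prod_{i=1}^m\max(\chi_i,u)^{-e_i}+t^{-A},
\]
where $C$ is deterministic.
\end{prop}

\begin{proof}
Choose $B$ so that $\mm_1(0)\le t^B$ with probability $1-O(t^{-A})$. Assume this, together with the conclusion of Proposition \ref{Smooth} for a large $K$.

The vectors $\tilde p_t(x_i^\circ,\cdot)$ span an $n$-dimensional subspace of $\ell^1$. Take an Auerbach basis of it, and extend the coordinate functionals by Hahn-Banach to functions $g_1,\dots,g_n$ bounded by $1$. Expanding (\ref{KM}) in this basis gives
\[
\PP_{x^\circ}(\TT>t)\le\big|\det\big(F_{i'}(x_i^\circ)\big)\big|,\qquad F_{i'}=e^{t\D}g_{i'}.
\]
Each of these functions satisfies $|\D^kF|\le u^k$ on $\{-L,\dots,0\}$ for $k\le K$. By Lemma \ref{Rows}, it suffices to bound the determinant whose rows are the functionals
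\[
\mathsf{b}_k(F)=\D^kF(0),\ \ k<n-m,\qquad\text{and}\qquad\D^kF(-1),\ \ k<m.
\]

Let $j$ be the smaller of $m$ and $\#\{l:\chi_l<ut^\delta\}$. We will show that, up to an error $t^{-A}$, this determinant is at most
\begin{equation}\label{DetBound}
C\,u^{\binom j2+\binom{n-j}2}\prod_{i=j+1}^m\chi_i^{-e_i}.
\end{equation}
This implies the proposition, because $\binom j2+\binom{n-j}2=d-\sum_{i\le j}e_i$ and $\chi_i<ut^\delta$ for $i\le j$. If $j=m$, then (\ref{DetBound}) follows by bounding each entry. So assume $j<m$.

Let $\varphi_l$ be the eigenfunctions corresponding to $\chi_l$, orthonormal in $\ell^2(\{-L,\dots,-1\},\varpi)$. Put $\mathsf{a}_l(F)=\langle F,\varphi_l\rangle\varphi_l(-1)$, so that $F(-1)=\sum_l\mathsf{a}_l(F)$. Summation by parts gives
\begin{equation}\label{Green}
\mathsf{a}_l(\D F)=-\chi_l\mathsf{a}_l(F)+\omega_l\chi_lF(0),\qquad\omega_l=\varphi_l(-1)^2/\chi_l.
\end{equation}
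The $\omega_l$ are the atoms of the measure $\nu$ of the truncated chain, so they sum to $1$.

Let $P(z)=\prod_{l\le j}(z+\chi_l)$. Keep the rows $\D^kF(-1)$ with $k<j$, and replace the other $m-j$ by $\D^kP(\D)F(-1)$ with $k<m-j$. This change is unitriangular. By (\ref{Green}), modulo the rows $\mathsf{b}_k$, the new rows equal
\[
\sum_{l>j}(-\chi_l)^kP(-\chi_l)\,\mathsf{a}_l,\qquad0\le k<m-j.
\]
Expand by the Cauchy-Binet formula. We get a sum over indices $j<l_{j+1}<\dots<l_m$. Writing $\theta_i=\chi_{l_i}$, we have $\theta_i\ge\chi_i$. Each term is a coefficient of modulus
\begin{equation}\label{Coefficient}
\Delta(\theta_{j+1},\dots,\theta_m)\prod_{i>j}|P(-\theta_i)|\le\prod_{i>j}\theta_i^{\,i-1}
\end{equation}
times the determinant with rows $\D^kF(-1)$ for $k<j$, $\mathsf{b}_k$ for $k<n-m$, and $\mathsf{a}_{l_i}$ for $j<i\le m$.

For $l>j$, iterating (\ref{Green}) yields
\[
\mathsf{a}_l(F)=\omega_l\sum_{k<K}(-\chi_l)^{-k}\mathsf{b}_k(F)+(-\chi_l)^{-K}\mathsf{a}_l(\D^KF).
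\]
By Cauchy-Schwarz the last term is at most $(u/\chi_l)^K(M\mm_1(0))^{1/2}\le Ct^{B-\delta K}$. All other entries and coefficients are bounded, and there are at most $L^m$ terms. So for large $K$ the remainders contribute $o(t^{-A})$ in total.

Without the remainders, expand each row $\mathsf{a}_{l_i}$ in the functionals $\mathsf{b}_{k_i}$. Only distinct indices $k_i\ge n-m$ contribute, and each such choice gives at most
\[
C\,u^{\binom j2+\binom{n-m}2}\prod_{i>j}\omega_{l_i}(u/\theta_i)^{k_i}.
\]
Since $1\ge u/\theta_{j+1}\ge\dots\ge u/\theta_m$, this is largest when $k_i=n-i$. Multiplying by (\ref{Coefficient}) produces the factors $\theta_i^{2i-1-n}\le\chi_i^{-e_i}$. Summing over the $l_i$ and using $\sum_l\omega_l=1$ proves (\ref{DetBound}).
\end{proof}

\subsection{Averaging over the environment}

\begin{lem}\label{Eigen}
For $0<s<\kappa$ and $k\le m$, we have $\bE(\chi_1\cdots\chi_k)^{-s}\le CL^{2k(s+1)}$.
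\end{lem}

\begin{proof}
The function $Q_z(x)=\psi_z(x)/\psi_z(-L)$ is a polynomial in $z$, and $Q_z(0)=\prod_l(1+z/\chi_l)$. Summing the equation $\D Q_z=zQ_z$ against $\varpi$ gives
\[
Q_z(y+1)-Q_z(y)=\frac z{c(y)}\sum_{x=-L}^y\varpi(x)Q_z(x).
\]
This is the relation between the polynomials of a birth and death chain and those of its Siegmund dual, see \cite{KM1} and \cite[Section 6]{Assiotis}. Iterating it expresses the coefficient of $z^k$ in $Q_z(0)$ as a sum over interlacing sequences. Hence
\[
\frac1{\chi_1\cdots\chi_k}\le\sum_{-L\le x_1\le y_1<x_2\le\dots<x_k\le y_k<0}\ \prod_{i=1}^k\frac{\varpi(x_i)}{c(y_i)}.
\]
We have $\varpi(x)/c(y)\le M\rho_{x+1}\cdots\rho_y$, and the $k$ factors in each term involve disjoint sets of sites. So each of the at most $L^{2k}$ terms has $s$-th moment at most $M^{ks}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Annealed}]
The lower bound is in Corollary \ref{LowerT}. For the upper bound, (\ref{Compare}) and (\ref{Truncation}) allow us to consider the truncated chain started from $x^\circ$. Fix $0<s<\kappa$ and put $e_i'=\min(e_i,s)$. Then
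\[
\prod_{i=1}^m\max(\chi_i,u)^{-e_i}\le u^{-\sum_i(e_i-s)_+}\prod_{i=1}^m\chi_i^{-e_i'}.
\]
Since $s\ge e_1'\ge\dots\ge e_m'\ge0$, the last product is a weighted geometric mean of the numbers $(\chi_1\cdots\chi_k)^{-s}$, $0\le k\le m$. By Lemma \ref{Eigen} its expectation is at most a power of $\log t$. Proposition \ref{Modes} now gives
\[
\bE\,\PP_{x^\circ}(\TT>t)\le t^{n^2\delta+o(1)}\,u^{\,d-\sum_i(e_i-s)_+}+O(t^{-A}).
\]
Take $A>d$, and let $\delta\downarrow0$ and $s\uparrow\kappa$. In view of (\ref{betadef}), the theorem follows.
\end{proof}

\section{Appendix}

\subsection{Technical results}

\begin{proof}[Proof of Lemma \ref{Moments}]
A walker from $y-1$ spends expected time $\varpi(x)/c(y-1)\le M\rho_{x+1}\cdots\rho_{y-1}$ at a site $x<y$ before $T_y$. Kac's moment formula and Minkowski's inequality give
\[
\mm_k(y)^k\le kM\sum_{x<y}\rho_{x+1}\cdots\rho_{y-1}\Big(\sum_{x<x'\le y}\mm_{k-1}(x')\Big)^{k-1},
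\]
where the last factor is absent if $k=1$. Suppose that the claim holds for $k-1$. By H\"older's inequality, the term indexed by $x$ has moment of order $s/k$ at most $(\bE\rho_0^s)^{(y-x-1)/k}$ times a polynomial in $y-x$. This decays exponentially, so the sum has a finite moment of order $s/k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Slopes}]
The increments of $V$ are bounded, i.i.d.\ and have negative mean. So the first claim follows from Kolmogorov's inequality. Under the law tilted by $\rho_x^\kappa$ at each site, they have mean $\bE[\rho_0^\kappa\log\rho_0]>0$, and the same argument applies to a rise. On that event the original law has density $e^{-\kappa H+O(H^{2/3})}$ with respect to the tilted one.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Traps}]
We may assume that $\delta$ is small. Let $H=(1/\kappa-\delta/2)\log N$. By Lemma \ref{Slopes}, a block of length $C\log N$ contains, with probability at least $N^{-1+c}$, sites $y_-<y<y_+$ such that $V(y_\pm)-V(y)\ge H$. The indicator of $(y_-,y_+]$ then has Rayleigh quotient at most
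\[
\frac{c(y_-)+c(y_+)}{\varpi(y)}\le2Me^{-H}.
\]
The interval $(b,N)$ contains of order $N/\log N$ non-adjacent blocks, and these are independent. Outside an event of negligible probability, at least $K$ of them contain such sites. The corresponding indicators are orthogonal both in $\ell^2(\varpi)$ and for the Dirichlet form. The min-max principle gives $\vartheta_K\le2Me^{-H}$.
\end{proof}

\end{document}
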